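\documentclass{PoS}

\title{Complete $U$-spin Sum Rules for Hadronic $B$ Decay Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Complete $U$-spin Sum Rules}


\abstract{I determine all linear relations that $U$-spin imposes on the rates and CP-odd rate differences of $B$ decays into $U$-spin multiplets, at every order in the symmetry breaking and for any number of hadrons. Apart from the $d\leftrightarrow s$ reflection, they are given by one formula with binomial weights. Their accuracy is limited by the largest multiplet, and is preserved by the phase-space integration. Consequences include second- and third-order relations for charmless modes, and a no-go theorem for mesonic final states.}

\begin{document}

\section{Introduction}

The matrix elements that govern hadronic $B$ meson decays cannot yet be computed from QCD without further input. Flavor symmetry avoids the computation by relating one mode to another. Below the $W$ boson mass the decays are induced by the effective Hamiltonian \cite{BBL}
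\begin{equation}
{\cal H}_{\rm eff}=\sum_{q=d,s}\sum_p\lambda_p^{(q)}\,{\cal H}_p^{(q)}\;,
\label{heff}
\end{equation}
where $\lambda_p^{(q)}$ is a product of Cabibbo-Kobayashi-Maskawa (CKM) matrix elements. The $b\to c\bar uq$ and $b\to u\bar cq$ transitions involve a single value of $p$. Charmless transitions involve $p=u,c$, with $\lambda_p^{(q)}=V_{pb}V_{pq}^*$. In every case $({\cal H}_p^{(d)},{\cal H}_p^{(s)})$ is a $U$-spin doublet, electroweak penguins included.

As noted in the review \cite{Li}, the weak point of the symmetry approach is the control of symmetry breaking, whose size is $\epsilon\sim(m_s-m_d)/\Lambda_{\rm QCD}$. One would like to know which relations among observables are protected against it, and to what order. In this paper I answer this question for linear $U$-spin relations. I first derive the sum rules and prove that there are no others, and then treat the phase space, the weak phases, and the mixing of neutral hadrons.

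\section{Flavor Symmetry Breaking}

Cross the initial state and the Hamiltonian into the final state. A system of decays is then described by $r$ nonsinglet multiplets with the $U$-spins $n_a/2$, $a=1,\ldots,r$, and I write $N=\sum_an_a$. The members of a multiplet are labelled by $k_a=0,\ldots,n_a$, their third component being $m_a=n_a/2-k_a$.

Let $V$ be the tensor product of the multiplets, and $(u,v)$ the symmetric bilinear form for which the product states $|k\rangle$ are orthonormal. Denote by $V^M$ the subspace with $\sum_am_a=M$, and by $V^M_L$ its part with total spin $L$. The decay modes are the product states in $V^0$, so the amplitudes $A(k)$ of ${\cal H}_p$ form a vector in $V^0$. The mass difference is the neutral member of a triplet, which implies \cite{GGS}
\begin{equation}
A=\sum_{i\ge0}\epsilon^iA^{(i)}\;,\qquad
A^{(i)}\in V^0_i\oplus V^0_{i-2}\oplus\cdots\;.
\label{spurion}
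\end{equation}
$U$-spin places no further constraint on $A^{(i)}$, and completeness below always refers to Eq.~(\ref{spurion}). Identical multiplets are distinguished by their momenta. When the kinematics is itself symmetric under their exchange, as in $B\to\pi^0\pi^0$, Bose symmetry is an additional constraint and can yield additional relations.

I call a function $w(k)$ a sum rule of order $\nu$, if
\begin{equation}
\sum_kw(k)|A(k)|^2=O(\epsilon^\nu)
\label{def}
\end{equation}
for every $A$ of the above form. Regarding $w$ as a diagonal operator, this is equivalent to
\begin{equation}
(u,wv)=0\qquad{\rm for}\quad u\in V^0_L\;,\quad v\in V^0_{L'}\;,\quad L+L'<\nu\;.
\label{crit}
\end{equation}
Sufficiency follows by inserting Eq.~(\ref{spurion}). For necessity, take $A=\epsilon^Lu\pm\epsilon^{L'}v$ with real $u$ and $v$, and subtract the two results. By Eq.~(\ref{crit}), a sum rule also holds for the interference $A^*(k)A'(k)$ of two different amplitudes.

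The simplest sum rules come from the $d\leftrightarrow s$ reflection $\sigma|k\rangle=|n-k\rangle$ \cite{G00}. It equals $e^{-i\pi N/2}e^{i\pi U_x}$, so that
\begin{equation}
\sigma|L,M\rangle=(-1)^{N/2-L}|L,-M\rangle\;.
\label{sigma}
\end{equation}
A function $w$ even (odd) under $\sigma$ then connects only spins with $L+L'$ even (odd). Hence the two parts of a sum rule are sum rules separately. Every odd function has order 1, and an even sum rule of order 1 has order 2, as observed in \cite{GGPS}.

The sum rules linear in the amplitudes are known to all orders \cite{GGS}, but amplitudes are not observables. For rates, relations beyond the symmetry limit were found in particular systems \cite{GR,bb,WW}, and a general second-order family was derived from the Shmushkevich relations \cite{Sh} in \cite{GGPS}. Three difficulties remain.

First, the full set of rate sum rules is unknown. The problem was left for future work in \cite{GGPS}, and the algorithm of \cite{GK}, which generates higher-order relations system by system, is not guaranteed to find all of them.

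Second, the step from squared amplitudes to integrated rates has been justified at second order \cite{GGPS}. At higher orders it is a conjecture \cite{GK}.

Third, charmless decays involve two weak phases, and hadrons such as $\pi^0$ have no definite $U$-spin. Searches for protected CP relations in two-body and charged three-body mesonic modes had negative outcomes \cite{G13,GLR}. For $b$ baryons it has been argued that protected relations require a single CKM factor \cite{WW}.

\section{Binomial Sum Rules}

Associate with each multiplet the weight
\begin{equation}
t_a(k)=(-1)^{k_a}{n_a\choose k_a}\;,
\end{equation}
which is familiar for $n_a=3$ from the decuplet mass relation \cite{Okubo}. The main result is the following.

{\it For every multiplet $a$ and every polynomial $Q$ in $k_1,\ldots,k_r$,}
\begin{equation}
\sum_k(-1)^{k_a}{n_a\choose k_a}\,Q(k)\,|A(k)|^2=O\left(\epsilon^{\,n_a-\deg Q}\right)\;.
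\label{main}
\end{equation}
{\it Conversely, suppose that the system contains a doublet. Then every sum rule of order $\nu\ge2$ has the form}
\begin{equation}
w=\sum_at_aQ_a\;,\qquad\deg Q_a\le n_a-\nu\;,
\label{span}
\end{equation}
{\it with $Q_a=0$ for $n_a<\nu$. Every sum rule of order 1 is an odd function plus a sum rule of order 2. Without a doublet, the converse still holds if $\nu\ge3$ or $r\le4$.}

Since the Hamiltonian in Eq.~(\ref{heff}) is a doublet, the classification is complete for $b$ hadron decays. Ordinary mesons and baryons have $n_a\le3$, so the list is short. Each quartet gives a third-order rule $t_a$, and second-order rules $t_ak_c$ with $c=1,\ldots,r$. Each triplet gives a second-order rule $t_a$, which is one of those in \cite{GGPS}. There is no rule of fourth order at any multiplicity. Amplitude sum rules, in contrast, reach the accuracy $O(\epsilon^{N/2})$ \cite{GGS}.

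The proof requires a slightly wider setting. Allow $N$ to be even or odd, and set $\mu=0$ or $1/2$, respectively. Let $Z_\nu^\mu$ be the space of functions on the product states of $V^\mu$ that satisfy Eq.~(\ref{crit}) with $V^0$ replaced by $V^\mu$. Let $T_\nu^\mu$ be the space of functions of the form in Eq.~(\ref{span}). In this section I show $T_\nu^\mu\subset Z_\nu^\mu$, which gives Eq.~(\ref{main}), and compute the first nonvanishing matrix elements.

Denote the raising operator of the multiplet $a$ by $x_a$, so that $U^+=\sum_ax_a$. Letting polynomials act on the lowest state identifies $V$ with the ring \cite{Stanley}
\begin{equation}
C={\bf C}[x_1,\ldots,x_r]/(x_1^{n_1+1},\ldots,x_r^{n_r+1})\;,
\end{equation}
in which $V^M$ consists of the elements of degree $N/2+M$. The pairing $\langle f,g\rangle=(\sigma f,g)$ is nondegenerate, and it couples the degrees $i$ and $N-i$. It obeys $\langle x_af,g\rangle=\langle f,x_ag\rangle$, because $\sigma x_a\sigma$ is the transpose of $x_a$. The highest-weight vectors form the ideal
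\begin{equation}
H=\ker U^+=\bigoplus_LH_L\;,\qquad H_L=V^L_L\;.
\end{equation}

For a vector $u\in V^\mu$ containing only spins up to $L$, define
\begin{equation}
\tau_Lu=\frac{(U^+)^{L-\mu}}{(L-\mu)!}\,u\;\in H_L\;.
\end{equation}
This map removes the spins below $L$, and is an isomorphism from $V^\mu_L$ to $H_L$. The commutators $[U^+,k_a]=x_a$ and $[U^+,x_a]=0$ imply that $k_au$ contains only spins up to $L+1$, and that
\begin{equation}
\tau_{L+1}(k_au)=x_a\,\tau_Lu\;.
\label{raise}
\end{equation}

For $w\in Z_\nu^\mu$ introduce its leading form $\beta_w$ on $H$,
\begin{equation}
\beta_w(\tau_Lu,\tau_{L'}v)=(u,wv)\;,\qquad L+L'=\nu\;,
\end{equation}
with $\beta_w=0$ on $H_L\times H_{L'}$ for $L+L'\ne\nu$. It is well defined, since the lower spins in $u$ and $v$ drop out of the right-hand side. It vanishes if and only if $w\in Z_{\nu+1}^\mu$. Because $w$ is symmetric and commutes with $k_a$, Eq.~(\ref{raise}) gives
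\begin{equation}
\beta_w(f,g)=\beta_w(g,f)\;,\qquad\beta_w(x_af,g)=\beta_w(f,x_ag)\;.
\label{bal}
\end{equation}

Now let $\chi_af$ be the coefficient of $x_a^{n_a}$ in $f\in C$, a polynomial in the other variables. The operator $x_a^{n_a-j}\chi_ax_a^j$ projects onto $k_a=j$. Therefore, $t_a$ is the $n_a$-fold commutator of $x_a$ with $\chi_a$. The other $x_c$ commute with both $x_a$ and $\chi_a$, so $x_a$ can be replaced by $U^+$ in this commutator, and
\begin{equation}
(u,t_av)=\sum_{j=0}^{n_a}(-1)^j{n_a\choose j}
\left((U^-)^{n_a-j}u,\;\chi_a(U^+)^jv\right)\;.
\label{comm}
\end{equation}
If $u$ and $v$ contain only spins up to $L$ and $L'$, a nonzero term needs $n_a-j\le L+\mu$ and $j\le L'-\mu$. The sum thus vanishes for $L+L'<n_a$. Multiplication by $Q(k)$ raises the spin by at most $\deg Q$, which proves $T_\nu^\mu\subset Z_\nu^\mu$.

For $L+L'=n_a$ only the term $j=L'-\mu$ survives. Equation~(\ref{sigma}) and the standard matrix elements of $U^\pm$ yield
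\begin{equation}
(U^-)^{L+\mu}u=(-1)^{N/2-L}(L+\mu)!\;\sigma\tau_Lu\;.
\end{equation}
Then Eq.~(\ref{comm}) reduces to $c_a\langle\tau_Lu,\chi_a\tau_{L'}v\rangle$, where $c_a=(-1)^{N/2+n_a-3\mu}\,n_a!$ does not depend on $L$. For $Q$ homogeneous of degree $n_a-\nu$, one finds from Eq.~(\ref{raise})
\begin{equation}
\beta_{t_aQ}(f,g)=c_a\langle Q(x),f\,\chi_ag\rangle=c_a\langle Q(x),g\,\chi_af\rangle\;,
\label{lead}
\end{equation}
the second equality being the symmetry in Eq.~(\ref{bal}).

\section{Completeness}

In this section I prove
\begin{equation}
Z_\nu^\mu=T_\nu^\mu\;,\qquad{\rm if}\quad\nu>2-2\mu\quad{\rm or}\quad r\le4\;,
\label{complete}
\end{equation}
and deduce from it the converse stated above. The idea is that every form obeying Eq.~(\ref{bal}) is a combination of those in Eq.~(\ref{lead}). The tools are Koszul complexes and free resolutions \cite{Eis}. The comparison of Koszul homology with ${\rm Tor}$ is modelled on \cite{Tate,Quillen,Herzog}, but only textbook facts are needed.

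The space $H$ is a module over $R={\bf C}[x_1,\ldots,x_r]/(U^+)$, a polynomial ring in $r-1$ variables. Consider symmetric tensors over ${\bf C}$ of total spin $\nu$, and the linear maps $\Psi_a$ into $C$,
\begin{eqnarray}
\xi&=&\sum_i(f_i\otimes g_i+g_i\otimes f_i)\;,\qquad f_i\in H_{L_i}\;,\quad g_i\in H_{\nu-L_i}\;,
\nonumber\\
\Psi_a(\xi)&=&\sum_i(g_i\,\chi_af_i+f_i\,\chi_ag_i)\;.
\end{eqnarray}
The key step is that, under the condition in Eq.~(\ref{complete}),
\begin{equation}
\Psi_a(\xi)=0\ \ \mbox{for all }a\quad\Longrightarrow\quad
\xi=0\ \ \mbox{in}\ \ H\otimes_RH\;.
\label{key}
\end{equation}
To prove it, I lift $\xi$ to a cycle of a complex whose homology vanishes in the relevant degree. Tensor products are now taken over $R$ unless indicated, and $h_i$ denotes homology.

Let ${\cal K}$ be the exterior algebra over $R$ on generators $e_a$, with the differential $de_a=x_a^{n_a+1}$. Assign $e_a$ the polynomial degree $n_a+1$. The same complex over ${\bf C}[x_1,\ldots,x_r]$ resolves $C$. The long exact sequence for multiplication by $U^+$ then gives
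\begin{equation}
h_0({\cal K})=S\equiv C/U^+C\;,\qquad h_1({\cal K})=H\;,\qquad h_i({\cal K})=0\quad(i\ge2)\;.
\end{equation}
An element $f\in H$, written with all exponents at most $n_a$, satisfies the polynomial identity $U^+f=\sum_ax_a^{n_a+1}\chi_af$. It is therefore represented by the cycle $z(f)=\sum_a(\chi_af)e_a$.

Enlarge ${\cal K}$ to a graded free resolution ${\cal X}$ of $S$ by adding free generators in homological degrees 2, 3, $\ldots$, which remove the homology step by step. The quotient ${\cal Y}={\cal X}/{\cal K}$ is a free resolution of $H$ that starts in homological degree 2. In it $f$ is represented by any $\hat f\in{\cal X}_2$ with $d\hat f=z(f)$. Since ${\cal K}$ is a finite complex of free modules, and $x_a^{n_a+1}$ annihilates both $H$ and $S$, one has
\begin{equation}
h_3({\cal K}\otimes{\cal Y})={\cal K}_1\otimes H\;,\quad
h_3({\cal K}\otimes{\cal X})={\cal K}_3\otimes S\;,\quad
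h_4({\cal Y}\otimes{\cal Y})=H\otimes H\;.
\label{hom}
\end{equation}
The last equality is the right exactness of the tensor product.

Let $\iota$ exchange the two factors of ${\cal X}\otimes{\cal X}$, with a minus sign when both have odd homological degree. It commutes with $d$. The elements $\zeta_a=e_a\otimes1-1\otimes e_a$ of the algebra ${\cal K}\otimes{\cal K}$ are cycles with $\iota\zeta_a=-\zeta_a$, and they map to $e_a$ in ${\cal K}\otimes S$. By Eq.~(\ref{hom}), every class in $h_3({\cal K}\otimes{\cal X})$ is represented by an $R$-linear combination of products of three $\zeta$'s. Such a representative is odd under $\iota$.

Assume $\Psi_a(\xi)=0$, and set $\omega=(1+\iota)\sum_i\hat f_i\otimes\hat g_i$. This chain, and all chains below, can be chosen homogeneous of polynomial degree $N+\nu+2$. Its boundary is
\begin{equation}
d\omega=(1+\iota)\alpha\;,\qquad
\alpha=\sum_i\left[z(f_i)\otimes\hat g_i+z(g_i)\otimes\hat f_i\right]\;.
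\end{equation}
The image of $\alpha$ in ${\cal K}\otimes{\cal Y}$ is a cycle with the class $\sum_ae_a\otimes\Psi_a(\xi)=0$. Hence $\alpha=d\gamma+\alpha_0$, with $\gamma\in{\cal K}\otimes{\cal X}$ and $\alpha_0\in{\cal K}\otimes{\cal K}$. It follows that
\begin{equation}
\alpha_1\equiv(1+\iota)\alpha_0=d\left[\omega-(1+\iota)\gamma\right]
\end{equation}
is a cycle in ${\cal K}\otimes{\cal K}$, even under $\iota$. As a cycle of ${\cal K}\otimes{\cal X}$ it can be written as $\alpha_1=d\gamma'+\alpha_2$, with $\gamma'\in{\cal K}\otimes{\cal X}$ and $\alpha_2$ odd under $\iota$. Applying $(1+\iota)/2$ removes $\alpha_2$ and leaves $\alpha_1$ unchanged. Therefore,
\begin{equation}
\omega'=\omega-(1+\iota)\left(\gamma+\gamma'/2\right)
\end{equation}
is a cycle, which defines a class in $h_4({\cal X}\otimes{\cal X})={\rm Tor}_4^R(S,S)$.

This group can also be computed from the Koszul complex of the $r-1$ elements $x_a\otimes1-1\otimes x_a$, $a<r$, acting on $S\otimes_{\bf C}S$. The fourth term of that complex is
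\begin{equation}
S\otimes_{\bf C}S\otimes_{\bf C}\Lambda^4{\bf C}^{r-1}\;,
\label{four}
\end{equation}
where the last factor carries the polynomial degree 4. It vanishes for $r\le4$. For any $r$, the map $U^+:V^{M-1}\to V^M$ is onto when $M>0$, so $S$ has no elements of degree above $N/2-\mu$. The degrees in Eq.~(\ref{four}) are then at most $N-2\mu+4$, which is below $N+\nu+2$ for $\nu>2-2\mu$. In either case $\omega'$ is a boundary. Its image in ${\cal Y}\otimes{\cal Y}$ equals that of $\omega$, whose class is $\xi$. This proves Eq.~(\ref{key}).

Equation~(\ref{complete}) now follows by descending induction on $\nu$, starting from $Z_\nu^\mu=0$ for $\nu>N$. Take $w\in Z_\nu^\mu$. By Eq.~(\ref{bal}), $\beta_w$ is a linear functional on $H\otimes_RH$. By Eq.~(\ref{key}), it vanishes on the common kernel of the $\Psi_a$. Since $\Psi_a(\xi)$ has the degree $N+\nu-n_a$ and the pairing is nondegenerate,
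\begin{equation}
\beta_w(\xi)=\sum_a\langle Q_a,\Psi_a(\xi)\rangle
\end{equation}
for some homogeneous $Q_a$ of degree $n_a-\nu$. According to Eq.~(\ref{lead}), the function $w-\sum_at_aQ_a/c_a$ has a vanishing leading form. It belongs to $Z_{\nu+1}^\mu=T_{\nu+1}^\mu\subset T_\nu^\mu$, which closes the induction.

The case $\mu=0$ gives the converse for $\nu\ge3$ or $r\le4$. It remains to treat $\nu=2$ when one multiplet, say the last, is a doublet. The odd part of $w$ has order 3 by Eq.~(\ref{sigma}), so one may take $w$ even. Let $V'$ be the product of the other multiplets, and $w_+$ the restriction of $w$ to the modes with $m_r=-1/2$. These modes span $V'^{1/2}$, and the restrictions $u_+$ of the singlets $u$ fill $V'^{1/2}_{1/2}$. All singlets have the same parity under $\sigma$, so
\begin{equation}
0=(u,wv)=2(u_+,w_+v_+)\;.
\end{equation}
That is, $w_+\in Z_2^{1/2}$. Equation~(\ref{complete}) with $\mu=1/2$ gives $w_+=\sum_{a<r}t_aQ_a$ with $\deg Q_a\le n_a-2$.

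Express $Q_a$ in the variables $m_c$, and multiply by $-2m_r$ each monomial whose degree differs in parity from $n_a$. These monomials have degree at most $n_a-3$, so the bound on the degree is kept. The values at $m_r=-1/2$ do not change. Since $t_a$ has the parity $(-1)^{n_a}$, the new function is even, and thus equals $w$. The proof is complete.

Take $(n_a)=(3,2,1,1,1)$ as a check. There are 22 modes and three singlets. The rates in the symmetry limit depend on six products of reduced amplitudes, so at least 16 relations must exist. The classification supplies just 16: eleven odd functions, the rule $t_2$, and the rules $t_1m_c$ for four independent $m_c$.

\section{Phase Space}

The modes of a system have different masses, and hence different phase spaces. Decompose a decay into a chain of two-body steps. Let $y$ collect the decay angles and the fractions of the total energy release spent in the steps. The range of $y$ is the same for all modes, and a rate without its CKM factor reads
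\begin{equation}
\hat\Gamma(k)=\int dy\,|\tilde A(k,y)|^2\;,\qquad
\tilde A(k,y)=\sqrt{J(y,{\cal M}(k))}\;G\Big(k,\,p(y,{\cal M}(k))\Big)\;.
\end{equation}
Here ${\cal M}(k)$ lists the hadron masses, $J$ contains the Jacobian and the flux factor, $p$ denotes the momenta, and $G$ is the renormalized amputated Green function. A sum over helicities is understood.

At fixed momenta $G$ has the expansion in Eq.~(\ref{spurion}). I assume that its coefficients are smooth in $p$, and that the expansion of the integrand can be integrated term by term. This is the counterpart of the analyticity assumed in \cite{GGPS}. It requires all modes to be open, and the expansion will converge poorly near narrow resonances.

By the Wigner-Eckart theorem, the $O(\epsilon^j)$ term of a mass in the multiplet $a$ is a polynomial in $k_a$ of degree at most $j$. Expand $\tilde A$ in the mass shifts at fixed $y$. Its $O(\epsilon^i)$ term is a sum of polynomials in $k$ of degree at most $j$, multiplying vectors with spins up to $i-j$. As shown above Eq.~(\ref{raise}), such a product contains only spins up to $i$. Equation~(\ref{crit}) then applies at each $y$, and
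\begin{equation}
\sum_kw(k)\hat\Gamma(k)=O(\epsilon^\nu)
\end{equation}
for every sum rule of order $\nu$. This establishes the conjecture of \cite{GK} under the stated assumption. Integration creates no new sum rules, because the symmetry allows $\tilde A$ to be concentrated near any generic $y$ (and its images under permutations of identical multiplets).

\section{Charmless Decays}

With a single CKM factor, the above results apply directly to $\Gamma(k)/|\lambda^{(q)}|^2$. A charmless amplitude $\lambda_u^{(q)}A_u+\lambda_c^{(q)}A_c$ contains two independent vectors of the form in Eq.~(\ref{spurion}). The difference between the rates of a mode and of its CP conjugate is
\begin{equation}
\delta(k)=-4\,{\rm Im}\left(\lambda_u^{(q)*}\lambda_c^{(q)}\right)
\int dy\;{\rm Im}\left[\tilde A_u^*(k,y)\tilde A_c(k,y)\right]\;.
\end{equation}
The CKM factor only changes sign between $q=d$ and $q=s$ \cite{G00}. Therefore, the quantities $+\delta(k)$ for $b\to d$ and $-\delta(k)$ for $b\to s$ obey all the sum rules of Sec.~3. They obey no others, since the choice $A_u=\epsilon^Lu$, $A_c=i\epsilon^{L'}v$ leads back to Eq.~(\ref{crit}).

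Next consider a relation with weights $w$ among CP-averaged rates. Setting $A_c$ or $A_u$ to zero shows that both $|\lambda_u^{(q)}|^2w$ and $|\lambda_c^{(q)}|^2w$ are sum rules. The ratio $|\lambda_u^{(q)}/\lambda_c^{(q)}|$ differs for $d$ and $s$, so the $b\to d$ and $b\to s$ parts of $w$ must be sum rules separately.

The modes with a fixed $q$ span $V'^{\pm1/2}$, $V'$ being the product of the hadron multiplets. The restriction of $V^0_L$ to these modes consists of all vectors with the hadronic spins $L\pm1/2$. A function supported on them thus has order $\nu\ge1$ exactly when it belongs, up to the reflection $\sigma$, to $Z_{\nu+1}^{1/2}$. By Eq.~(\ref{complete}), all such relations are combinations of
\begin{equation}
\sum_{k\ {\rm at\ fixed}\ q}(-1)^{k_a}{n_a\choose k_a}\,Q(k)\,\Gamma(k)
=O\left(\epsilon^{\,n_a-1-\deg Q}\right)\;.
\label{fixed}
\end{equation}
They hold for any number of weak phases and need no CKM input. Two interfering CKM factors therefore do not exclude protected relations.

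Take as an example the $B^-$ decays into the quartet $(\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-)$ and the triplet $(\bar\Delta^0,\bar\Sigma^{*0},\bar\Xi^{*0})$. For the $b\to s$ modes Eq.~(\ref{fixed}) gives
\begin{equation}
3\Gamma(\Sigma^{*-}\bar\Delta^0)-3\Gamma(\Xi^{*-}\bar\Sigma^{*0})
+\Gamma(\Omega^-\bar\Xi^{*0})=O(\epsilon^2)\;.
\end{equation}
This is easily verified from the Clebsch-Gordan coefficients. The three rates are in the ratio $1:2:3$ in the symmetry limit, and the interference of the hadronic spins $1/2$ and $3/2$ is in the ratio $-2:-1:3$. The CP-odd differences satisfy exactly one relation of third order,
\begin{eqnarray}
&&\delta(\Delta^-\bar\Delta^0)-3\delta(\Sigma^{*-}\bar\Sigma^{*0})+3\delta(\Xi^{*-}\bar\Xi^{*0})
\nonumber\\
&&\quad+\,3\delta(\Sigma^{*-}\bar\Delta^0)-3\delta(\Xi^{*-}\bar\Sigma^{*0})
+\delta(\Omega^-\bar\Xi^{*0})=O(\epsilon^3)\;.
\end{eqnarray}

\section{Mesonic Final States}

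The states $(\pi^0,\eta,\eta')$, $(\rho^0,\omega,\phi)$ and $(\Lambda,\Sigma^0)$ are real orthonormal mixtures $|i\rangle$ of singlets with the $m=0$ member $|3\rangle$ of a triplet. None of them is a pure triplet. I call such a set, together with the $m=\pm1$ states, a mixed multiplet, and regard the mixing coefficients as fixed. Relations for mixed multiplets in the symmetry limit can be found in \cite{GLR,Geng}. Beyond that limit the following holds.

{\it A system that consists of the Hamiltonian doublet and any number of singlets, doublets and mixed multiplets has no nonzero sum rule of order 2.}

This covers all final states of ordinary mesons and octet baryons, with identical multiplets treated as in Sec.~2. It extends the negative $U$-spin results of \cite{G13,GLR} to arbitrary multiplicity.

The proof is by induction on the number of mixed multiplets. If there is none, the statement is Eq.~(\ref{span}). Otherwise select one, $a$, and write the $m_a=0$ part of a second-order rule as $\sum_i|i\rangle\langle i|\otimes w_i$. For a singlet $|s\rangle$, and for $|s'\rangle$ either a singlet or $|3\rangle$, define a function on the modes of the remaining system,
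\begin{equation}
w_{ss'}=\sum_i\langle s|i\rangle\langle i|s'\rangle\,w_i\;.
\end{equation}
Let $u$ and $v$ be vectors of that system with $M=0$ and the spins $L$ and $L'$. Equation~(\ref{crit}) does not rely on irreducible multiplets. Applied to $|s\rangle\otimes u$ and $|s'\rangle\otimes v$, it shows that $w_{ss'}$ has order 2 when $s'$ is a singlet.

The vector $|3\rangle\otimes v$ has spin 1 for $L'=0$, and is the $m_a=0$ component of a singlet for $L'=1$. Hence $(u,w_{s3}v)=0$ for $(L,L')=(0,0)$ and $(0,1)$, and for $(1,0)$ by symmetry. Thus $w_{s3}$ has order 2 as well. By induction all $w_{ss'}$ vanish, which means $\langle s|i\rangle w_i=0$ for all $s$ and $i$. Each $|i\rangle$ has a singlet component, so $w_i=0$.

The sum rule therefore vanishes whenever some mixed multiplet has $m_a=0$. It is then diagonal in the sector where all of them are triplets, and Eq.~(\ref{span}) gives $w=\sum_a\kappa_at_a$ with constants $\kappa_a$. The number of doublets is even and nonzero. So there is a mode in which all triplets have $m=0$, and it implies $\sum_a\kappa_a=0$. This suffices for a single triplet. For several, the mode with $m_a=1$ and the other triplets at $m=0$ implies $3\kappa_a-2\sum_c\kappa_c=0$. Hence $w=0$.

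Bose symmetry offers a way around this result. In $B^-\to h_1^-h_2^-h^+$ with $h=\pi,K$, let $\theta$ be the angle between $h_1^-$ and $h^+$ in the rest frame of the two negative mesons. Exchanging their flavors reverses $\cos\theta$, so at $\cos\theta=0$ they form a pure triplet. Write $\delta'=d\delta/d\cos\theta$ at this point, with the distributions normalized on $-1\le\cos\theta\le1$ and taken over a common range of $y$. The only second-order rule is the triplet one,
\begin{equation}
\delta'(\pi^-\pi^-\pi^+)-2\delta'(K^-\pi^-K^+)+2\delta'(K^-\pi^-\pi^+)
-\delta'(K^-K^-K^+)=O(\epsilon^2)\;.
\end{equation}
The use of symmetrized three-body states in the symmetry limit goes back to \cite{FS} and the references therein.

\section{Summary}

The linear $U$-spin relations among rates of $b$ hadron decays into $U$-spin multiplets are the reflection relations and the binomial sum rules in Eq.~(\ref{main}). Their order cannot exceed twice the largest $U$-spin in the system, however many hadrons are produced. They hold for integrated rates whenever the expansion can be integrated term by term. In charmless decays they hold for CP-odd differences, while CP-averaged rates obey Eq.~(\ref{fixed}). Protection against first-order breaking requires a pure triplet or quartet, which can come from a baryon multiplet or from Bose symmetry.

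These results fix the power of $\epsilon$ at which a relation fails, but not the coefficient of that power. They do not classify nonlinear relations, or relations that also use isospin. For general $SU(2)$ systems, completeness remains open in one case: the second order for five or more multiplets, none of which is a doublet. This case does not occur for the Hamiltonian in Eq.~(\ref{heff}).

\begin{thebibliography}{99}

\bibitem{BBL} G. Buchalla, A.J. Buras and M.E. Lautenbacher, Rev. Mod. Phys. {\bf 68}, 1125 (1996).

\bibitem{Li} H.-n. Li, {\it General theoretical introduction to hadronic $B$ decays}, arXiv:0907.4940.

\bibitem{GGS} M. Gavrilova, Y. Grossman and S. Schacht, {\it The mathematical structure of $U$-spin amplitude sum rules}, arXiv:2205.12975.

\bibitem{G00} M. Gronau, {\it $U$-spin symmetry in charmless $B$ decays}, hep-ph/0008292.

\bibitem{GGPS} M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, {\it One sum to rule them all: a second order master rate sum rule for charm decays}, arXiv:2602.22320.

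\bibitem{GR} Y. Grossman and D.J. Robinson, {\it $SU(3)$ sum rules for charm decay}, JHEP {\bf 04}, 067 (2013).

\bibitem{bb} {\it $U$-spin sum rules for two-body decays of bottom baryons}, arXiv:2508.09763.

\bibitem{WW} S.-J. Wen and D. Wang, {\it $U$-spin sum rules in charmed baryon decays beyond the $U$-spin limit}, arXiv:2610.24975.

\bibitem{Sh} I.M. Shmushkevich, Dokl. Akad. Nauk SSSR {\bf 103}, 235 (1955).

\bibitem{GK} M. Gavrilova and L. Kong, {\it FlaSR: a Mathematica package for the automatic generation of $U$-spin sum rules}, arXiv:2608.26248.

\bibitem{G13} M. Gronau, {\it $U$-spin breaking in CP asymmetries in $B$ decays}, arXiv:1308.3448.

\bibitem{GLR} Y. Grossman, Z. Ligeti and D.J. Robinson, {\it More flavor $SU(3)$ tests for new physics in CP violating $B$ decays}, arXiv:1308.4143.

\bibitem{Okubo} S. Okubo, Phys. Lett. {\bf 4}, 14 (1963).

\bibitem{Stanley} R.P. Stanley, SIAM J. Alg. Disc. Meth. {\bf 1}, 168 (1980).

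\bibitem{Eis} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995), Chap.~17 and Appendix~3.

\bibitem{Tate} J. Tate, Illinois J. Math. {\bf 1}, 14 (1957).

\bibitem{Quillen} D. Quillen, Proc. Symp. Pure Math. {\bf 17}, 65 (1970).

\bibitem{Herzog} J. Herzog, B. Briggs and S.B. Iyengar, {\it Homological properties of the module of differentials}, arXiv:2502.14159.

\bibitem{Geng} C.-Q. Geng, C.-W. Liu, S.-L. Liu and B.-B.-M. Shang, {\it New CP sum rules from exact $U$-spin degeneracy}, arXiv:2607.29564.

\bibitem{FS} B. Bhattacharya, M. Gronau, M. Imbeault, D. London and J.L. Rosner, Phys. Rev. D {\bf 89}, 074043 (2014).

\end{thebibliography}

\end{document}
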